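# Birational Gauss maps on reductive groups of semisimple rank one

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We classify the subvarieties of a reductive group of semisimple rank one whose left and right Gauss maps are both birational. They are the images of an iterated Horn uniformization, built from successive modifications of a $2\times 2$ matrix. This solves the two-sided form of a problem of Kapranov for the first noncommutative reductive groups.

## 1. Main results

**1.1**

Let $G$ be a connected complex algebraic group with Lie algebra $\mathfrak g$, and let $Z\subsetneq G$ be a closed irreducible subvariety. We identify $(g,v)\in G\times\mathfrak g^*$ with the covector $\langle v,g^{-1}dg\rangle$. The projectivized conormal variety $\mathfrak Z\subseteq G\times\mathbb P(\mathfrak g^*)$ of $Z$ is irreducible of dimension $\dim G-1$.

DEFINITION 1. The *left and right Gauss maps* of $Z$ are the maps $\mathfrak Z\to\mathbb P(\mathfrak g^*)$ given by
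$$\gamma_L(g,v)=v,\qquad \gamma_R(g,v)=\mathrm{Ad}^*_g\,v.$$

For a hypersurface, these maps translate the tangent hyperplane to the identity from either side. The following problem goes back to Kapranov [Kap91]; see also [GKZ94, Section 9.3].

PROBLEM. *Classify the hypersurfaces in $G$ whose Gauss map is birational.*

When $G$ is a torus, the two maps coincide. Kapranov showed that the answer is then given by Horn's parametrization [Hor89] of reduced $A$-discriminants, and Huh extended this to every codimension [Huh14]. Franecki and Kapranov studied the degree of the Gauss map on semiabelian varieties [FK00]. Kiritchenko studied it for conjugation-invariant subvarieties of reductive groups, by restriction to a maximal torus [Kir02]. We know of no earlier classification in a noncommutative group without an invariance hypothesis.

We treat all reductive groups of semisimple rank one, in every codimension and with no invariance hypothesis. We require *both* Gauss maps to be birational. This is stronger than requiring it of one of them (Remark 8). The one-sided problem and the case of higher semisimple rank are not settled here.

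**1.2**

We begin with $G=\mathrm{PGL}_2$. Identify $\mathfrak g^*$ with $\mathfrak{sl}_2$ by the trace form, and put $q(\xi)=-\det\xi$. The affine quadric $O=\{q=1\}$ is a double cover of an open subset of $\mathbb P(\mathfrak g^*)$. For $a,b\in\mathbb C^2$, write $(a,b)$ for the matrix with these columns and $[a,b]$ for its determinant.

Choose $N\geqslant1$, nonzero vectors $a_1,\dots,a_N\in\mathbb C^2$, and rational numbers
$$\lambda_0=1,\quad\lambda_1,\ \dots,\ \lambda_{N-1},\quad\lambda_N=1.$$
Starting from a general $\xi_0=\xi\in O$, let $\xi_i$ be the unique traceless matrix with
$$\xi_ia_i=\xi_{i-1}a_i,\qquad q(\xi_i)=\lambda_i^2.$$
Define
$$r_i=\frac{[a_i,(\xi_i-\lambda_i)a_{i+1}]}{[a_i,(\xi_i+\lambda_i)a_{i+1}]},\qquad \rho=\pm\prod_{i=1}^{N-1}r_i^{\lambda_i}.\tag{1}$$
Each $r_i$ equals one along the conic at infinity of $O$, and we take the branches of the powers that equal one there. For $g_0\in G$, set
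$$\Psi(\xi)=g_0\,F(\xi_N,a_N)\begin{pmatrix}\rho&0\\0&1\end{pmatrix}F(\xi,a_1)^{-1},\qquad F(\xi,a)=\big((\xi+1)a,(\xi-1)a\big).\tag{2}$$

THEOREM 2. *For a closed irreducible $Z\subsetneq\mathrm{PGL}_2$, the following conditions are equivalent.*

(i) *Both Gauss maps of $Z$ are birational.*

(ii) *$Z$ is the closure of the image of a map (2) for which $\rho$ is a rational function on $O$.*

*If they hold, then $\Psi(-\xi)=\Psi(\xi)$, and the left and right Gauss maps take the values $\xi$ and $g_0\xi_Ng_0^{-1}$ over $\Psi(\xi)$.*

The condition on $\rho$ holds automatically when the $\lambda_i$ are integers. For distinct points it requires exactly this.

COROLLARY 3. *Suppose that no two of the $a_i$ are proportional, and that $\lambda_{i-1}^2\neq\lambda_i^2$ for all $i$. Then $\rho$ is rational if and only if every $\lambda_i$ is an integer, and in that case $Z$ determines the set $\{a_1,\dots,a_N\}\subseteq\mathbb P^1$. In particular, up to left and right translation, $\mathrm{PGL}_2$ contains uncountably many subvarieties with birational Gauss maps.*

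In a torus there are only countably many, up to translation [Huh14].

**1.3**

Now let $G$ be any connected reductive group of semisimple rank one. Fix a maximal torus $T$ with Lie algebra $\mathfrak t$, and the homomorphism $\iota:\mathrm{SL}_2\to G$ attached to a root. Write $\mathfrak g^*=\mathfrak{sl}_2\oplus\mathfrak z^*$, where $\mathfrak z$ is the center of $\mathfrak g$. The elements of $\mathfrak t^*$ have the form $s=(\mathrm{diag}(\lambda,-\lambda),\zeta)$.

Let $V$ be the space of rational cocharacters of $T$. We regard its elements as linear forms on $\mathfrak t^*$, so that $\lambda\in V$. For a function $f$ and $\beta\in V$, the power $f^\beta$ is a finitely multivalued function with values in $T$. A *Horn map* is an expression
$$H(s)=d\prod_j\beta_j(s)^{\beta_j},\qquad d\in T,\quad\beta_j\in V\setminus\{0\},\quad\sum_j\beta_j=0.$$

For $\mu\in V$, put
$$O_\mu=\{(\xi,s)\in\mathfrak{sl}_2\times\mathfrak t^*\mid q(\xi)=\mu(s)^2\}.$$
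The map $(\xi,s)\mapsto v=(\xi,\zeta)$ makes $O_\lambda$ a double cover of $\mathfrak g^*$. Given a nonzero $a\in\mathbb C^2$ and $c,\mu'\in V$, define a birational map $O_\mu\dashrightarrow O_{\mu'}$, $(\xi,s)\mapsto(\xi',s)$, by
$$\xi'a=(\xi+c)a.$$
We call it a *step* at $a$ with *shift* $c$. Its inverse is a step at $a$ with shift $-c$.

Consider a chain of steps at $a_1,\dots,a_N$ with shifts $c_1,\dots,c_N$,
$$O_\lambda=O_{\lambda_0}\dashrightarrow O_{\lambda_1}\dashrightarrow\cdots\dashrightarrow O_{\lambda_N}=O_\lambda,\qquad\xi=\xi_0\mapsto\xi_1\mapsto\cdots\mapsto\xi_N.$$
Put $p_i=[a_i,\xi_ia_i]$, and define $r_i$ as in (1). For a Horn map $H$ and $g_0\in G$, set
$$\Psi=g_0\,F(\xi_N,a_N)\,\tau\,F(\xi,a_1)^{-1},\qquad\tau=H(s)\prod_{c_i\neq0}\Big(\frac{p_i}{c_i}\Big)^{c_i}\prod_{i=1}^{N-1}r_i^{\lambda_i},\tag{3}$$
where now
$$F(\xi,a)=\iota\Big((2\lambda[a,\xi a])^{-1/2}\big((\xi+\lambda)a,(\xi-\lambda)a\big)\Big).$$
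This is a multivalued algebraic map, homogeneous of degree zero.

THEOREM 4. *Let $G$ be connected reductive of semisimple rank one. For a closed irreducible $Z\subsetneq G$, the following conditions are equivalent.*

(i) *Both Gauss maps of $Z$ are birational.*

(ii) *A branch of some map (3) is a rational map $\mathbb P(\mathfrak g^*)\dashrightarrow G$ whose image is dense in $Z$.*

The proof factors $\gamma_R\circ\gamma_L^{-1}$ into steps by an inequality of the kind used in the Noether–Castelnuovo theorem. The steps are classical analogues of the operations in Katz's algorithm for rigid local systems [Kat96]. The surfaces that occur resemble those of additive type in [Sak01]. For a factorization theorem with a different symplectic form, see [Bla13].

## 2. Examples and remarks

Throughout the rest of the paper we write $\xi=\begin{pmatrix}h&e\\p&-h\end{pmatrix}$.

*Example* 5. Take $N=1$ in Theorem 2. For $\rho=1$, the variety $Z$ is a point. For $\rho=-1$, it is a translate of the plane of traceless matrices.

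Next take $N=2$, $a_1=(1,0)$, $a_2=(0,1)$, $g_0=1$, and an integer $\lambda_1=m$. Then
$$\Psi=\begin{pmatrix}0&(m^2-h^2)/p^2\\1&-2h/p\end{pmatrix}\big((\rho+1)+(\rho-1)\xi\big),\qquad\rho=\pm\Big(\frac{h+m}{h-m}\Big)^m.$$
For $m=0$, the two signs give a conic and the quadric cone $g_{11}^2+g_{12}g_{21}=0$.

*Example* 6. The exponents need not be integers when points are repeated. Let $a_1=a_3=(1,0)$, $a_2=a_4=(0,1)$, and $(\lambda_1,\lambda_2,\lambda_3)=(\frac12,1,\frac12)$. All four steps preserve $h$, and
$$\rho=\pm\frac{(2h+1)(h-1)}{(2h-1)(h+1)}.$$

*Example* 7. In Theorem 4, take $N=1$, $c_1=0$ and $g_0=1$, so that $\Psi=FHF^{-1}$. This map is single-valued when $H$ is rational and equivariant for the Weyl group, and then $Z$ is invariant under conjugation. If $H$ depends only on $\zeta$ and takes central values, we recover the varieties of [Kap91, Huh14].

*Remark* 8. One Gauss map can be birational without the other. Let $\varphi$ be a nonconstant rational function, put $u=h/p$, and consider
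$$\Psi(\xi)=\begin{pmatrix}\varphi'(u)&\varphi(u)-u\varphi'(u)\\0&1\end{pmatrix}\xi\ \in\mathrm{PGL}_2.$$
Conjugation by $\Psi(\xi)$ sends $(u,p)$ to $(\varphi(u),p/\varphi'(u))$, and so preserves $p\,du$. By Lemmas 9 and 10 below, the image of $\Psi$ is a surface whose left Gauss map is birational. Its right Gauss map has degree $\deg\varphi$.

## 3. Proofs

**3.1**

The first lemma is the noncommutative form of [Huh14, Lemma 15].

LEMMA 9. *The left Gauss map of $Z$ is birational if and only if $Z$ is the closure of the image of a rational map $\Psi:\mathbb P(\mathfrak g^*)\dashrightarrow G$ satisfying*
$$\langle v,\Psi^{-1}d\Psi\rangle=0.\tag{4}$$
*In that case $\mathfrak Z$ is the closure of the graph of $\Psi$, and $\gamma_R\circ\gamma_L^{-1}$ is induced by $\Phi(v)=\mathrm{Ad}^*_{\Psi(v)}v$.*

*Proof.* Let $\Psi$ be a rational map with dense image in $Z$. At a general $v$, the image of $d\Psi$ is the tangent space of $Z$. Hence (4) says that the graph of $\Psi$ lies in $\mathfrak Z$. Both are irreducible of dimension $\dim G-1$, so the graph is then dense in $\mathfrak Z$. Conversely, if $\gamma_L$ is birational, its inverse defines such a map $\Psi$. $\square$

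We also use the following result of Horn and Kapranov, in the form given in [Huh14, Lemmas 15 and 16]:

*Every rational map $H:\mathbb P(\mathfrak t^*)\dashrightarrow T$ with $\langle s,\operatorname{dlog}H\rangle=0$ is a Horn map with integral $\beta_j$.*

**3.2**

For a nonzero $a\in\mathbb C^2$, put $C=(a,\xi a)$ and define a rational one-form on $O_\mu$ by
$$\Theta_a=\operatorname{tr}(\xi\,dC\,C^{-1}).$$
This construction is equivariant for constant matrices. Direct computation gives
$$\Theta_{(1,0)}=dh-h\operatorname{dlog}p=p\,d(h/p),\qquad\Theta_{(0,1)}=-dh+h\operatorname{dlog}e.\tag{5}$$

LEMMA 10.

(i) *If $S$ is a step at $a$ with shift $c$, then $S^*\Theta_a=\Theta_a-c\operatorname{dlog}([a,\xi a]/c)$. The last term is omitted when $c=0$.*

(ii) *On $O_\mu$ we have*
$$\Theta_b=\Theta_a-\mu\operatorname{dlog}\frac{[a,(\xi-\mu)b]}{[a,(\xi+\mu)b]}.$$

(iii) *Suppose that $\Psi=g_0F(\xi',b)\,\tau\,F(\xi,a)^{-1}$, where $g_0$ is constant, $\tau$ takes values in $T$, and $(\xi',s)\in O_\lambda$ depends on $(\xi,s)\in O_\lambda$. Then*
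$$\langle v,\Psi^{-1}d\Psi\rangle=\Theta_b(\xi')-\Theta_a(\xi)+\langle s,\operatorname{dlog}\tau\rangle.$$

*Proof.* For (i), we may take $a=(1,0)$. The step fixes $p$ and replaces $h$ by $h+c$, so (5) applies.

Assertion (ii) is trivial when $a$ and $b$ are proportional. Otherwise we may take $a=(1,0)$ and $b=(0,1)$. Since $ep=\mu^2-h^2$,
$$\Theta_b-\Theta_a=-2\,dh+h\operatorname{dlog}(\mu^2-h^2)=-\mu\operatorname{dlog}\frac{h+\mu}{h-\mu}.$$

For (iii), note that $F=F(\xi,a)$ carries $s$ to $v$, and that $\tau$ fixes $s$. It therefore suffices to show that $\langle s,F^{-1}dF\rangle=\Theta_a$. Up to a scalar, the matrix defining $F$ is
$$C\begin{pmatrix}\lambda&0\\0&1\end{pmatrix}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$
The scalar contributes nothing because $\xi$ is traceless. The middle factor contributes nothing because $C^{-1}\xi C$ has zero diagonal. $\square$

Let $\mathscr L$ be the group of finite sums of forms $\beta\operatorname{dlog}f$, where $\beta\in V$ and $f$ is a nonzero rational function. We call a birational map $\Phi:O_\mu\dashrightarrow O_\lambda$ over $\mathfrak t^*$ *admissible* if
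$$\Phi^*\Theta_b-\Theta_a\in\mathscr L.$$
By Lemma 10, this condition does not depend on $a$ and $b$, and it is preserved by composition with steps.

**3.3**

Let $k$ be an algebraic closure of $\mathbb C(\mathfrak t^*)$. The generic fiber of $O_\mu$ has projective closure
$$X_\mu=\{h^2+ep=\mu^2z^2\}\subseteq\mathbb P^3_k.$$
Let $Y_\mu$ be $X_\mu$ when $\mu\neq0$, and the blowup of the vertex of $X_0$ when $\mu=0$. The conic $\Delta=\{z=0\}$ parametrizes nilpotent matrices up to scaling. Taking kernels identifies it with $\mathbb P^1$.

Put $\Theta=\Theta_{(1,0)}$. Write $\theta$ for its restriction to the generic fiber, and let $\omega=d\theta$. With $u=h/p$, we have $\omega=dp\wedge du$. By Lemma 10(ii), every $\Theta_a$ gives the same form $\omega$. It follows that $\omega$ has neither zeros nor poles on $Y_\mu\setminus\Delta$. Admissible maps preserve $\omega$.

Near $\Delta$ we use the chart
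$$(h:e:p:z)=(u:\mu^2w^2-u^2:1:w),\qquad\Delta=\{w=0\},\qquad\Theta=\frac{du}{w}.\tag{6}$$
Conjugation by a constant matrix moves any given point of $\Delta$ into this chart. Along $\Delta$, the form $\theta$ has a simple pole and $\omega$ has a double pole.

Blow up a point $a\in\Delta$ with coordinate $u_0\in k$, and let $E_a$ be the exceptional curve. The functions $\eta=(u-u_0)/w$ and $w$ are coordinates near $E_a\setminus\Delta$, and
$$\theta=d\eta+\eta\operatorname{dlog}w,\qquad\omega=d\eta\wedge\operatorname{dlog}w.$$
For $\nu\in k$, let $P_{a,\nu,1}$ be the point $\eta=\nu$ of $E_a$. Inductively, let $D_{a,\nu,j}$ be the exceptional curve over $P_{a,\nu,j}$, and let $P_{a,\nu,j+1}$ be its intersection with the strict transform of $E_a$. Along $D_{a,\nu,j}$, the function $w$ has order $j$ and $\eta$ restricts to $\nu$.

The order of $\omega$ is $-1$ along $E_a$ and $0$ along each $D_{a,\nu,j}$. It is positive along every other divisor over $E_a\setminus\Delta$. Indeed, the sequence of blowups extracting such a divisor eventually leaves the strict transform of $E_a$, and $\omega$ is regular away from that curve.

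LEMMA 11. *Let $\Phi:O_\mu\dashrightarrow O_\lambda$ be admissible. The induced map $Y_\mu\dashrightarrow X_\lambda$ sends $\Delta$ birationally onto $\Delta$ and contracts every $E_a$. Each of its base points, including the infinitely near ones, is either a point $a\in\Delta$ defined over $\mathbb C$, or a point $P_{a,\nu,j}$ with such an $a$ and with $\nu\in V$.*

*Proof.* Let $D$ be a divisor over $Y_\mu$ that $\Phi$ maps onto a curve of $X_\lambda$. The order of $\omega$ along $D$ is $-2$ if that curve is $\Delta$, and $0$ otherwise. Moreover, $\theta$ has at most a simple pole along $D$. This holds along every curve of $X_\lambda$, and it is unaffected by adding logarithmic forms.

Suppose that $D$ is exceptional over $Y_\mu$. Its center lies on $\Delta$, since otherwise $\omega$ would vanish along $D$. Call the center $a$. The order of $\theta=\eta\operatorname{dlog}(u-u_0)$ along $D$ is $\operatorname{ord}_D\eta-1$, so $\operatorname{ord}_D\eta\geqslant0$. Thus $D$ is $E_a$ or lies over $E_a\setminus\Delta$. Comparing orders of $\omega$, we find that $D=D_{a,\nu,j}$ for some $\nu$ and $j$, and that its image is not $\Delta$.

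Hence every $E_a$ is contracted. Also, the divisor that maps onto $\Delta$ is not exceptional, so it is $\Delta$.

Every base point lies under an exceptional divisor $D$ that is not contracted. It remains to show that $u_0\in\mathbb C$ and $\nu\in V$ for such a $D$. Spread $D$ out to a divisor in a family of surfaces over a finite cover $B$ of an open subset of $\mathfrak t^*$. Choose $b\in\mathbb C^2$ so that $[b,\xi b]$ does not vanish on the image of $D$. Then $\Phi^*\Theta_b$ is regular along $D$. By admissibility, $\Theta$ has at most a logarithmic pole along $D$, with residue in $V$. On the other hand,
$$\Theta=d\eta+\eta\operatorname{dlog}w+\frac{du_0}{w}.$$
The first two terms are logarithmic along $D$. Since $D$ dominates $B$, the third is logarithmic only if $du_0=0$. So $u_0$ is constant, and the residue of $\Theta$ is $j\nu$. Therefore $\nu\in V$. $\square$

**3.4**

Let $\sigma$ be the involution $(\xi,s)\mapsto(-\xi,s)$.

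PROPOSITION 12. *Every admissible map $\Phi:O_\mu\dashrightarrow O_\lambda$ is a composition of steps, followed by conjugation by a constant matrix. If $\Phi$ commutes with $\sigma$, all the shifts can be taken to be zero.*

*Proof.* Let $M$ be the mobile linear system on $Y_\mu$ obtained by pulling back the hyperplane sections of $X_\lambda$. We use induction on the degree $M\cdot\Delta$.

The function $x=(h+\mu)/p$ defines a ruling of $Y_\mu$. Let $f$ be the class of a fiber, and put
$$f'=\Delta-f,\qquad n=M\cdot f,\qquad n'=M\cdot f'.$$
The degree is $n+n'$. If $\mu\neq0$, then $f'$ is the other ruling, and after replacing $\mu$ by $-\mu$ we may assume that $n\leqslant n'$. If $\mu=0$, then $f'-f$ is the curve over the vertex, so $n\leqslant n'$ holds automatically.

Let $m_a$ and $m_{a,\nu,j}$ be the multiplicities of $M$ at the base points. Pass to a resolution of $\Phi$. By Lemma 11, the mobile system has intersection number $2$ with the strict transform of $\Delta$, and $0$ with that of each $E_a$. Its self-intersection is $2$. Thus
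$$n+n'-\sum m_a=2,\qquad m_a=\sum_{\nu,j}m_{a,\nu,j},\qquad2nn'-\sum m_a^2-\sum m_{a,\nu,j}^2=2.$$
In particular, $n\geqslant1$. These equations give
$$\sum_{a,\nu,j}m_{a,\nu,j}\,(m_a+m_{a,\nu,j}-n)=n(n'-n)+2(n-1).\tag{7}$$

*The case $n=n'=1$.* Here $M$ is the complete system of hyperplane sections. So $\Phi$ is a projective isomorphism of quadrics preserving $\Delta$. In particular $\mu\neq0$, and $\Phi$ is an affine map preserving the center. Therefore $\Phi(\xi)=\kappa\,g_0\xi g_0^{-1}$ with $\kappa\in k^*$ and $g_0\in\mathrm{PGL}_2(k)$. This map multiplies $\omega$ by $\kappa$, so $\kappa=1$ and $\mu=\pm\lambda$.

To see that $g_0$ is constant, write $\Phi=(U,W)$ in the chart (6). The form $dU/W-du/w$ is logarithmic along $\Delta$. Multiplying by $w$ and restricting to $\Delta$, we see that the total differential of $U|_\Delta$ is proportional to $du$. So the Möbius transformation by which $g_0$ acts on $\Delta$ does not depend on $s$.

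*The inductive step.* In all other cases the right side of (7) is positive. Since $m_{a,\nu,j}$ is nonincreasing in $j$, there are $a$ and $\nu$ with
$$m_a+m_{a,\nu,1}>n.\tag{8}$$
By Lemma 11, $a$ is constant and $\nu\in V$. After conjugation, we may assume that $a=(0,1)$, so that $u_0=0$ and $\eta=h$. The fiber $x=u+\mu w=0$ passes through $a$ and $P_{a,-\mu,1}$. Its strict transform meets the mobile system nonnegatively, so (8) forces $\nu\neq-\mu$.

Let $S$ be the step at $a$ with shift $c=(\nu+\mu)/2$ and with $\mu'=(\nu-\mu)/2$. It is given by
$$(h,e,p)\longmapsto\Big(h-c,\ e,\ \frac{h-\nu}{x}\Big).$$
Write $x=x_0/x_1$, where $x_0,x_1$ are sections of the class $f$. The linear system defining $S$ has class $\Delta+f$, and it is spanned by
$$x_0z,\qquad x_0h,\qquad x_0e,\qquad x_1(h-\nu z).$$
On the fiber $x_0=0$ we have $h=-\mu z$. Since $\nu\neq-\mu$, the only common zero of these sections is $a$, where they generate the ideal $(u-\nu w,w^2)$. So $S$ has two simple base points, $a$ and $P_{a,\nu,1}$. The admissible map $\Phi\circ S^{-1}$ therefore has degree
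$$(n+n')+n-m_a-m_{a,\nu,1}<n+n'.$$
This proves the first assertion.

*The symmetric case.* Suppose that $\Phi$ commutes with $\sigma$. The only curve of $X_\lambda$ fixed pointwise by $\sigma$ is $\Delta$. Hence $\Phi$ contracts every divisor other than $\Delta$ that $\sigma$ fixes pointwise.

If $\mu\neq0$, then $\sigma$ exchanges the two rulings. If $\mu=0$, then $\sigma$ fixes the curve over the vertex pointwise. In both cases $n=n'$. Choose $a$ and $\nu$ as in (8). The argument above now applies to both rulings, and gives $\nu\neq\pm\mu$.

Let $S$ be the step at $a$ with shift zero and with $\mu'=\nu$. It commutes with $\sigma$, and it is defined by the quadrics
$$ez,\qquad eh,\qquad e^2,\qquad h^2-\nu^2z^2.$$
Their only common zero is $a$, where they have multiplicity two. After blowing up $a$, the base ideal is $(w,\eta^2-\nu^2)$. So there are two further simple base points:

- $P_{a,\nu,1}$ and $P_{a,-\nu,1}$, if $\nu\neq0$;
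- $P_{a,0,1}$ and $P_{a,0,2}$, if $\nu=0$.

The system $M$ has the same multiplicity at these two points. Indeed, $\sigma$ acts by $(\eta,w)\mapsto(-\eta,-w)$. In the first case it exchanges the two points. In the second case it fixes $D_{a,0,1}$ pointwise, so this curve is contracted by $\Phi$, which means that $m_{a,0,1}=m_{a,0,2}$.

By (8), the degree of $\Phi\circ S^{-1}$ is therefore
$$4n-2m_a-2m_{a,\nu,1}<2n.$$
The second assertion follows by induction. $\square$

**3.5**

*Proof of Theorem 4.* For any chain of steps, parts (i) and (ii) of Lemma 10 give
$$\Theta_{a_N}(\xi_N)-\Theta_{a_1}(\xi)=-\sum_{c_i\neq0}c_i\operatorname{dlog}(p_i/c_i)-\sum_{i=1}^{N-1}\lambda_i\operatorname{dlog}r_i.\tag{9}$$

Assume (ii). A Horn map satisfies $\langle s,\operatorname{dlog}H\rangle=\sum_jd\beta_j=0$. So (9) and Lemma 10(iii) show that $\Psi$ satisfies (4), and $\gamma_L$ is birational by Lemma 9. The map $\Phi$ of that lemma lifts to the double cover $O_\lambda$ as the chain of steps followed by $\mathrm{Ad}(g_0)$. Hence $\Phi$ is birational, and so is $\gamma_R$.

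Conversely, assume (i), and let $\Psi$ and $\Phi$ be as in Lemma 9. The map $\Phi$ is birational, homogeneous of degree one, and preserves $q$ and $\zeta$. It therefore lifts to a birational self-map $(\xi,s)\mapsto(\xi',s)$ of $O_\lambda$.

For any $a$, the element $\tau=F(\xi',a)^{-1}\,\Psi\,F(\xi,a)$ fixes the general point $s$, so it lies in $T$. Each $F$ is a rational map to $G$, multiplied on the right by the value of the coroot at a square root. Hence $\tau^2$ is rational. By (4) and Lemma 10(iii), $\Phi$ is admissible.

Proposition 12 now gives a chain of steps and a constant $g_0$ with $\xi'=\mathrm{Ad}(g_0)\xi_N$. We insert a trivial step if the chain is empty. As before, we can write
$$\Psi=g_0F(\xi_N,a_N)\,\tau\,F(\xi,a_1)^{-1}$$
with $\tau$ in $T$ and $\tau^2$ rational. Define $H$ by the formula for $\tau$ in (3). It is homogeneous of degree zero, and some power $H^m$ is rational on $O_\lambda$. By (4), (9) and Lemma 10(iii),
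$$\langle s,\operatorname{dlog}H^m\rangle=0.$$

In coordinates on $T$, this reads $\sum_js_j\operatorname{dlog}H_j=0$, where the $H_j$ are the coordinates of $H^m$ and the $s_j$ form a basis of $V$. Taking the residue along a curve $D\subseteq X_\lambda$ gives $\sum_js_j\operatorname{ord}_DH_j=0$. So the $H_j$ have no zeros or poles on $X_\lambda$, and they depend only on $s$. By the result recalled in Section 3.1, $H^m$ is a Horn map. Dividing its forms $\beta_j$ by $m$ and adjusting the constant, we see that $H$ is a Horn map as well. $\square$

*Proof of Theorem 2.* For $\mathrm{PGL}_2$, we have $V=\mathbb Q\lambda$ and $f^\lambda=\mathrm{diag}(f,1)$, and Horn maps are constant. On the slice $\lambda=1$, formula (3) with zero shifts becomes (2), with an arbitrary constant in place of the sign in $\rho$.

Replacing $\xi$ by $-\xi$ negates each $\xi_i$ and inverts each $r_i$. It also exchanges the two columns of each $F$, up to a common sign. Thus $\Psi(-\xi)=\Psi(\xi)$ if and only if $\rho(\xi)\rho(-\xi)=1$. This product is constant, and evaluating it at infinity shows that it equals one exactly when the constant in $\rho$ is $\pm1$. So (ii) implies (i), by Theorem 4.

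If (i) holds, the map $\Phi$ is homogeneous of degree one on $\mathfrak{sl}_2$, and hence commutes with $\sigma$. In the proof of Theorem 4 we may then take all shifts to be zero, by Proposition 12. The function $\rho$ is rational because $\Psi$ and the matrices $F$ in (2) are rational. This gives (ii), and the last assertion follows from Lemma 9. $\square$

**3.6**

*Proof of Corollary 3.* A step at $a$ with shift zero has the form
$$\xi\longmapsto\xi+(\mu'^2-\mu^2)\,\frac{a\,[a,\cdot\,]}{[a,\xi a]}.$$
Near every point of $\Delta$ other than $a$, it is an isomorphism that fixes $\Delta$ pointwise. When $\mu'^2\neq\mu^2$, it has a base point at $a$.

Integral exponents make $\rho$ rational. For the converse, fix $1\leqslant i<N$ with $\lambda_i\neq0$, and consider the line
$$L=\{\xi_ia_{i+1}=\lambda_ia_{i+1}\}\subseteq X_{\lambda_i}.$$
It passes through $a_{i+1}\in\Delta$, and the next step contracts it to that point. So its center on every quadric of the chain contains $a_{i+1}$. We compute the order of each $r_j$ along $L$.

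- The function $r_i$ vanishes to order one along $L$.
- For $j\neq i,i+1$, the function $r_j$ is a unit at $a_{i+1}$, so it has order zero along $L$.
- If $i+1<N$, the identity $\xi_{i+1}a_{i+1}=\xi_ia_{i+1}$ shows that $r_{i+1}$ restricts on $L$ to $(\lambda_i+\lambda_{i+1})/(\lambda_i-\lambda_{i+1})$, which is finite and nonzero.

Hence $\rho$ has order $\lambda_i$ along $L$, and $\lambda_i$ is an integer if $\rho$ is rational.

Finally, $Z$ determines $\Phi$, and by the first paragraph the base points of $\Phi$ on $\Delta$ are exactly $a_1,\dots,a_N$. A left translation of $Z$ does not move these points, and a right translation moves them by a Möbius transformation. For $N\geqslant4$, there are uncountably many sets of $N$ points in $\mathbb P^1$ up to Möbius transformations. $\square$

## References

[Bla13] J. Blanc, *Symplectic birational transformations of the plane*, Osaka J. Math. **50** (2013), 573–590.

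[FK00] J. Franecki and M. Kapranov, *The Gauss map and a noncompact Riemann–Roch formula for constructible sheaves on semiabelian varieties*, Duke Math. J. **104** (2000), 171–180.

[GKZ94] I. Gelfand, M. Kapranov and A. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, Boston, 1994.

[Hor89] J. Horn, *Über die Konvergenz der hypergeometrischen Reihen zweier und dreier Veränderlichen*, Math. Ann. **34** (1889), 544–600.

[Huh14] J. Huh, *Varieties with maximum likelihood degree one*, J. Algebr. Stat. **5** (2014), 1–17.

[Kap91] M. Kapranov, *A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map*, Math. Ann. **290** (1991), 277–285.

[Kat96] N. Katz, *Rigid local systems*, Annals of Mathematics Studies 139, Princeton University Press, 1996.

[Kir02] V. Kiritchenko, *A Gauss–Bonnet theorem for constructible sheaves on reductive groups*, Math. Res. Lett. **9** (2002), 791–800.

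[Sak01] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. **220** (2001), 165–229.
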